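\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\e}{\mathrm{e}}
\DeclareMathOperator{\dist}{dist}

\title[The frame sets of $B$-splines]{The frame sets of $B$-splines at high redundancy, and new obstructions near the critical density}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the Gabor frame set of every $B$-spline of order $N\geq2$ in the region $ab<\delta_0$, where $\delta_0>0$ does not depend on $N$. Apart from the classical obstructions, the frame property fails there exactly on an explicit family of hyperbolic slits, whose lengths are governed by a greatest common divisor. For the hat function we prove the same characterization whenever $ab\leq 1/2$ or $b\leq 2$. Both thresholds are sharp. In fact, just above $b=2$ we find new obstructions that accumulate at every point of an arc of the hyperbola $ab=1$.
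\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

Let $g\in L^2(\R)$ and $a,b>0$. The system
$$\cG(g,a,b)=\{\e^{2\pi i\ell b\cdot}g(\cdot-ka):\ (\ell,k)\in\Z^2\}$$
is called a \emph{Gabor frame} when there are constants $A,B>0$ with
$$A\|f\|_2^2\leq\sum_{\ell,k\in\Z}|\langle f,\e^{2\pi i\ell b\cdot}g(\cdot-ka)\rangle|^2\leq B\|f\|_2^2,\qquad f\in L^2(\R).$$
Its \emph{redundancy} is $1/(ab)$, and the pairs $(a,b)$ that give a frame form the \emph{frame set} $\cF(g)$. Background can be found in \cite{Gro01,Gro14}. The windows whose frame sets are known include
\begin{enumerate}
\item[(a)] the totally positive functions \cite{GSt,GRS,dDP};
\item[(b)] certain rational functions \cite{BKL} and the first Hermite function \cite{FP};
\item[(c)] the characteristic function of an interval \cite{DaiSun} and the Haar function \cite{DaiZhu}.
\end{enumerate}

Missing from this list are the $B$-splines of order $N\geq2$,
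$$g_1=\chi_{[-1/2,1/2]},\qquad g_N=g_1\ast g_{N-1},$$
whose frame sets are the subject of one of Christensen's problems \cite{Chr}. Gr\"ochenig \cite{Gro14} conjectured that $\cF(g_N)$ equals
$$E_N=\{(a,b)\in\R_+^2:\ ab<1,\ a<N,\ b\neq2,3,\dots\}.$$
Various subsets of $E_N$ were shown to lie in $\cF(g_N)$ by Atindehou, Kouagou and Okoudjou \cite{AKO}, whose paper is our starting point, and in \cite{CKK1,CKK2,KS,LN}; see \cite{AFKO,GS2} for the hat function $g_2$. The conjecture itself was disproved by Lemvig and Nielsen \cite{LN}. Since then the difficulty has been to make the sufficient conditions meet the obstructions. This was recently achieved for $g_2$ along the hyperbolas $ab=1/q$ \cite{HL,SF}, where the problem reduces to the zeros of one Zak transform. The hyperbolas $ab=p/q$ with $p>1$ were left open in \cite{SF}.

\subsection{Our contributions}
We give necessary and sufficient conditions on whole regions of the $(a,b)$-plane, each of which contains infinitely many counterexamples to the conjecture. For comparison, we first collect what is known about the obstructions. Fractions $p/q$ are always in lowest terms.

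\begin{prop}\label{known} Let $N\geq2$.
\begin{enumerate}
\item \cite{GJKP,Gro14} $\cF(g_N)\subset E_N$.
\item \cite{LN} If $ab=p/q<1$ and $|b-r|\leq\frac1{Nq}$ for an integer $r\geq2$, then $(a,b)\notin\cF(g_N)$.
\item \cite{Gro15} For every integer $m\geq1$ we have $(\frac1{2m+1},m+\frac32)\notin\cF(g_N)$.
\item \cite{HL,SF} If $ab=1/q<1$, $b\geq\frac32$ and $\dist(b,\Z)>\frac1{2q}$, then $(a,b)\in\cF(g_2)$.
\end{enumerate}
\end{prop}

The points in (3) belong to a larger family of obstructions, all with $ab>1/2$, which were extended to hyperbolic slits in \cite{GS1,Lem}.

It turns out that the slits in (2) are in general too short. The right set is
$$S_N=\bigcup_{r=2}^\infty\Big\{(a,b)\in\R_+^2:\ ab=\frac pq<1,\quad |b-r|\leq\frac{\min\{\gcd(p,r),\,r-1\}}{Nq}\Big\}.$$
For example, on $ab=2/5$ the set $S_2$ contains the slit $|b-4|\leq1/5$, which is twice as long as the one in (2). Our main result is the following.

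\begin{thm}\label{th:main1}
There is an absolute constant $\delta_0>0$ with the following property. Let $N\geq2$ and $a,b>0$, and assume one of these conditions:
\begin{enumerate}
\item[(a)] $ab<\max\{\delta_0,\frac1{N+1}\}$;
\item[(b)] $N=2$ and $ab\leq\frac12$;
\item[(c)] $N=2$ and $b\leq2$.
\end{enumerate}
Then $\cG(g_N,a,b)$ is a frame for $L^2(\R)$ if and only if $(a,b)\in E_N\setminus S_N$. The ``only if'' part holds without any of the three conditions.
\end{thm}

Parts (a) and (b) put no restriction on the size of $b$, and all three parts cover both rational and irrational values of $ab$. Part (c) takes a particularly simple form.

\begin{cor}\label{cor:main1}
Let $0<a<2$, $0<b<2$ and $ab<1$. Then $\cG(g_2,a,b)$ fails to be a frame if and only if $ab=p/q$ is rational and $b\geq2-\frac1{2q}$. In particular, $\cG(g_2,a,b)$ is a frame whenever $\frac12\leq a<2$ and $ab<1$.
\end{cor}

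By Proposition~\ref{known}(3), the constant $\frac12$ in part (b) cannot be increased. Our second theorem shows that the constant $2$ in part (c) cannot be increased either.

\begin{thm}\label{th:main2}
Let $2<b_1<b_2<\frac{17}8$. For every sufficiently large odd $q$ there is a point $(a,b)\notin\cF(g_2)$ with $ab=1-\frac1q$ and $b_1\leq b\leq b_2$. Consequently, the set $E_2\setminus(S_2\cup\cF(g_2))$ accumulates at every point $(1/b,b)$ with $2\leq b\leq\frac{17}8$.
\end{thm}

The obstructions in \cite{LN,Gro15,GS1,Lem} form families that are locally finite away from the lines $b=2,3,\dots$, and so do the slits of $S_N$. By Theorem~\ref{th:main2}, no such family of points and slits can describe all of $\cF(g_2)$.

\begin{rem}
We do not determine the whole frame set. For $g_2$, what remains is the region where both $ab>\frac12$ and $b>2$. For $N\geq3$ we have only part (a), and the constant $\delta_0$ given by our proof is effective but small. We also do not decide whether the points in Theorem~\ref{th:main2} are isolated.
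\end{rem}

Section~\ref{sec2} recasts the problem as a uniqueness question for splines and shows that $S_N$ is an obstruction. The converse statements are established in Sections~\ref{sec3} and~\ref{sec4}, and Theorem~\ref{th:main1} is proved at the end of Section~\ref{sec4}. Theorem~\ref{th:main2} is proved in Section~\ref{sec5} by counting oscillations.

\section{$S_N$ as a subset of the complement of the frame set}\label{sec2}

From now on $N\geq2$, and we write
$$\delta=ab<1,\qquad b=r+\theta,\quad r\in\{0,1,2,\dots\},\quad|\theta|\leq\tfrac12.$$
Let $\varphi(t)=b^{N-1}g_N(t/b)$. With $\hat f(\omega)=\int f(t)\e^{-2\pi i\omega t}dt$ we have $\hat\varphi(\omega)=\big(\frac{\sin\pi b\omega}{\pi\omega}\big)^N$. For a bounded sequence $c$ put
$$f_c(t)=\sum_{k\in\Z}c_k\varphi(t-k).$$
The letter $X$ always denotes a set $x+\delta\Z$ with $x\in\R$, and $\|f\|_X^2=\sum_{t\in X}|f(t)|^2$. A \emph{kernel sequence} for $X$ is a nonzero bounded real sequence $c$ such that $f_c=0$ on $X$.

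The following criterion is of a well-known type, see \cite{GRS}. We include the proof because the truncations in part (b) are needed later.

\begin{prop}\label{prop:crit}
\begin{enumerate}
\item[(a)] $\cG(g_N,a,b)$ is a frame if and only if no $X$ has a kernel sequence.
\item[(b)] If $c$ is a kernel sequence for $X$ and $c^{(n)}_k=(1-|k|/n)_+c_k$, then $\|f_{c^{(n)}}\|_X\to0$ as $n\to\infty$.
\item[(c)] If $b\neq2,3,\dots$ and $c\neq0$ is bounded, then $f_c\not\equiv0$.
\end{enumerate}
\end{prop}

\begin{proof}
The factor $(1-|k|/n)_+$ varies by $O(1/n)$ over the indices $k$ that contribute to $f_c(t)$. Hence $f_{c^{(n)}}=O(1/n)$ on $X$. It is nonzero at only $O(n)$ points of $X$, and (b) follows.

By the Ron--Shen criterion \cite{RS} (see also \cite{GSt}), $\cG(g_N,a,b)$ is a frame if and only if there is an $A>0$ such that
\begin{equation}\label{eq:RS}
A\|c\|_2\leq\|f_c\|_X\quad\text{for all $X$ and all finitely supported $c$.}
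\end{equation}
Here the upper bound is automatic, and ``almost every $x$'' may be replaced by ``every $x$'', because $\varphi$ is continuous and compactly supported. By (b), a kernel sequence contradicts \eqref{eq:RS}.

Suppose there is no kernel sequence. Then $\|w\|_\infty\leq C\sup_X|f_w|$ for all $X$ and all bounded $w$. Otherwise we could take real sequences with $\|w\|_\infty=1$ and $\sup_X|f_w|\to0$, translate them so that $|w_0|\geq\frac12$, and pass to a subsequence along which $w$ converges pointwise and $x$ converges modulo $\delta$. The limit would be a kernel sequence. Now take $w_k=c_k\e^{-\varepsilon|k-m|}$. We have
$$|f_w(t)-\e^{-\varepsilon|t-m|}f_c(t)|\leq C'\varepsilon\|w\|_\infty\qquad(0<\varepsilon\leq 1).$$
So for a small fixed $\varepsilon$ we get $|c_m|^2\leq4C^2\sum_{t\in X}\e^{-2\varepsilon|t-m|}|f_c(t)|^2$. Summing over $m$ gives \eqref{eq:RS}, and (a) is proved.

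If $f_c\equiv0$, the $1$-periodic distribution $\hat c(\omega)=\sum_kc_k\e^{-2\pi ik\omega}$ is supported in the zero set $b^{-1}\Z\setminus\{0\}$ of $\hat\varphi$. This set contains a coset of $\Z$ only when $b=2,3,\dots$, which proves (c).
\end{proof}

For $\theta\neq0$ let
$$\psi(t)=|\theta|^{-1}g_N(t/\theta).$$
This is an even log-concave probability density of variance $N\theta^2/12$, and it is positive exactly for $|t|<N|\theta|/2$. We call a residue class modulo $r$ \emph{free} for $X$ if its distance to $X$ is at least $N|\theta|/2$.

\begin{lemma}\label{lem:free}
Let $\theta\neq0$. Then $(a,b)\in S_N$ if and only if $r\geq2$ and some $X$ has two distinct free classes.
\end{lemma}

\begin{proof}
The bound in the definition of $S_N$ is at most $\delta/N<\frac12$, so the integer $r$ appearing there is our $r$. The class of $k$ is free if and only if $\dist(k-x,r\Z+\delta\Z)\geq N|\theta|/2$. This is impossible for irrational $\delta$.

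Let $\delta=p/q$ and $d=\gcd(p,r)$, so that $r\Z+\delta\Z=\frac dq\Z$. On the circle $\R/\frac dq\Z$ the integers occupy $d$ points with spacing $1/q$, and two integers occupy the same point exactly when they are congruent modulo $d$. If $d<r$, two distinct classes can share a point, and their largest possible distance from $x$ is $\frac d{2q}$. If $d=r$, distinct classes occupy distinct points, and the largest possible distance from $x$ to a pair of them is $\frac{r-1}{2q}$.
\end{proof}

Identity \eqref{eq:periodic} below is a form of the partly partition of unity property of \cite{LN}; compare the aliasing lemma in \cite{HL}.

\begin{lemma}\label{lem:periodic}
\begin{enumerate}
\item[(a)] $S_N\cap\cF(g_N)=\emptyset$.
\item[(b)] Suppose that $r\geq1$ and $0<N|\theta|\leq\delta\leq\frac12$. If some $X$ has an $r$-periodic kernel sequence, then $(a,b)\in S_N$.
\end{enumerate}
\end{lemma}

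\begin{proof}
By Proposition~\ref{known}(1) we may assume that $\theta\neq0$. For $\omega\in r^{-1}\Z\setminus\{0\}$ we have $\e^{\pi iNr\omega}\hat\varphi(\omega)=\theta^N\hat\psi(\omega)$. If $c$ is $r$-periodic with mean value $\bar c$, a comparison of Fourier series therefore gives
\begin{equation}\label{eq:periodic}
f_c\big(t+\tfrac{Nr}2\big)=\theta^N\sum_kc_k\psi(t-k)+\bar c\,(b^N-\theta^N).
\end{equation}

(a) Choose $X$ with two free classes. Let $c$ be $1$ on the first class, $-1$ on the second, and $0$ elsewhere. By \eqref{eq:periodic}, $c$ is a kernel sequence for $X+Nr/2$.

(b) The functions $\psi(\cdot-k)$ have disjoint supports, separated by gaps of length at least $\delta$. The right side of \eqref{eq:periodic} vanishes on $X-Nr/2$. Evaluating it in a gap gives $\bar c=0$, so $c$ is nonzero on at least two classes. By \eqref{eq:periodic} again, these classes are free for $X-Nr/2$. Now apply Lemma~\ref{lem:free}.
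\end{proof}

It remains to show that, under the hypotheses of Theorem~\ref{th:main1}, a point of $E_N$ that admits a kernel sequence lies in $S_N$.

\section{The frame set of $g_N$ at high redundancy}\label{sec3}

We begin with the range $\delta<\frac1{N+1}$, where it is enough to count zeros.

\begin{prop}\label{prop:zeros}
Let $(a,b)\in E_N$ and $\delta<\frac1{N+1}$. If there is a kernel sequence, then $(a,b)\in S_N$.
\end{prop}

\begin{proof}
Let $c$ be a kernel sequence and $F(t)=f_c(t-Nb/2)$. Then $F\not\equiv0$ vanishes on some $X$, and $F$ is a spline of degree less than $N$ and class $C^{N-2}$ with knots in $Y=\Z+\{0,b,\dots,Nb\}$. We use the following consequence of Rolle's theorem \cite[Theorem 4.53]{Sch}. If such a spline has $n$ knots in $(u,v)$ and vanishes on no subinterval, then it has at most $n+N-1$ zeros in $[u,v]$, counted with multiplicity.

Consider a maximal union of consecutive knot intervals on none of which $F$ vanishes identically. It is bounded, because $X$ has greater density than $Y$. Write it as $[u,v]$, with $v-u=\ell+\rho$, $\ell\in\Z$ and $0\leq\rho<1$. Let $n'\leq N+1$ be the number of points of $Y$ in $[u,u+\rho]$. Then $n+2\leq(N+1)\ell+n'$. Since $F$ vanishes to order $N-1$ at $u$ and at $v$, it has at most
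$$n-N+1\leq(N+1)\ell+n'-(N+1)$$
zeros in $(u,v)$. On the other hand, $(u,v)$ contains at least $(N+1)\ell$ points of $X$, and at least one more if $\rho>\delta$. Hence $n'=N+1$ and $\rho\leq\delta$.

Thus $0,b,\dots,Nb$ have distinct representatives $y_0,\dots,y_N$ modulo $1$ in an interval of length $\delta<\frac12$. This forces $y_{i+1}-y_i=\theta$ for all $i$, so $0<N|\theta|\leq\delta$. Moreover $r\geq1$, since $a<N$ means $\delta<Nb$.

The set $Y$ now consists of the clusters $\{k+i\theta:0\leq i\leq N\}$, $k\in\Z$. The gaps between them are longer than $N\delta$. So each gap contains $N$ zeros of $F$, and $F=0$ there. The jump of $F^{(N-1)}$ at $k+i\theta$ is $J_i=(-1)^i\binom Nic_{k-ir}$. Since $F$ vanishes on both sides of the cluster, $\sum_iJ_i\,i^m=0$ for $0\leq m<N$. The solutions of this Vandermonde system are the multiples of $\big((-1)^i\binom Ni\big)_i$. Hence $c$ is $r$-periodic, and Lemma~\ref{lem:periodic}(b) applies.
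\end{proof}

To obtain a threshold independent of $N$, we distinguish two cases according to the size of $N\theta^2$. When it is bounded below, the functions $f_c$ satisfy a uniform Bernstein inequality.

\begin{lemma}\label{lem:bernstein}
For every $\varepsilon>0$ there is a constant $K_\varepsilon$, depending only on $\varepsilon$, such that $\|f_c'\|_2\leq K_\varepsilon\|f_c\|_2$ whenever $N\theta^2\geq\varepsilon$ and $c$ is finitely supported.
\end{lemma}

\begin{proof}
Let $U_n=\sin(\pi bn)/\sin(\pi b)$ and $z=\pi|\theta|\in(0,\frac\pi2]$. We use the elementary inequalities $\sin^{-2}(nz)\geq(nz)^{-2}+\frac13$, $z^{-2}\geq\sin^{-2}z-1$ and $\sin z\geq2|\theta|$. For $n\geq2$ they give
$$\frac{n^2}{U_n^2}\geq1+\Big(\frac{n^2}3-1\Big)\sin^2z\geq1+\frac{n^2\theta^2}3.$$
So $|U_n|\leq n\rho_n$, where $\rho_0=\rho_1=1$ and $\rho_n=(1+n^2\theta^2/3)^{-1/2}$ for $n\geq2$.

Fix $0<\xi<1$. Put $y_n=\sin\pi b(\xi+n)$ and $\lambda=\max\{|y_0|/\xi,\ |y_{-1}|/(1-\xi)\}$. Since $y_n=U_{n+1}y_0-U_ny_{-1}$, for $n\geq0$ we have
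$$|y_n|\leq\lambda\rho_n\big((n+1)\xi+n(1-\xi)\big)=\lambda\rho_n(\xi+n).$$
In the same way $|y_{-1-n}|\leq\lambda\rho_n|\xi-1-n|$. As $(\lambda/\pi)^N$ is one of the numbers $|\hat\varphi(\xi)|$ and $|\hat\varphi(\xi-1)|$, we obtain
$$\sum_{\omega\in\xi+\Z}\omega^2|\hat\varphi(\omega)|^2\leq2\sum_{n\geq0}(n+1)^2\rho_n^{2N}\sum_{\omega\in\xi+\Z}|\hat\varphi(\omega)|^2.$$
By Bernoulli's inequality, $\rho_n^{2N}\leq(1+\varepsilon n^2/6)^{-2}$ for $n\geq2$. So the sum over $n$ is bounded in terms of $\varepsilon$. Multiply by $|\hat c(\xi)|^2$ and integrate over $\xi$.
\end{proof}

When $N\theta^2$ is small, $f_c$ may have narrow peaks, as \eqref{eq:periodic} shows. We split them off. The addition formula gives
$$\e^{\pi ir\omega}\,\frac{\sin\pi b\omega}{\pi\omega}=u(\omega)J(\omega)+v(\omega)\frac{K(\omega)}\omega,$$
where
$$J(\omega)=\frac{\sin\pi\theta\omega}{\pi\theta\omega},\qquad K(\omega)=\cos\pi\theta\omega,$$
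and where
$$u(\omega)=\theta\,\e^{\pi ir\omega}\cos\pi r\omega,\qquad v(\omega)=\pi^{-1}\e^{\pi ir\omega}\sin\pi r\omega$$
are $1$-periodic trigonometric polynomials. Define the sequence $d$ by $\hat d=u^N\hat c$, and define $P$ and $R$ by
\begin{equation}\label{eq:split}
f_c\big(t+\tfrac{Nr}2\big)=P(t)+R(t),\qquad P(t)=\sum_kd_k\psi(t-k).
\end{equation}
If $\theta=0$, we set $J=1$ and $P=0$. Each $d_k$, and the restriction of $R$ to each bounded interval, depends linearly on finitely many $c_j$. So \eqref{eq:split} makes sense for all bounded $c$. The next lemma says that the variation of $R$ is controlled uniformly in $N$ and $b$.

\begin{lemma}\label{lem:variation}
Let $N\theta^2\leq\frac1{10}$ and let $c$ be finitely supported. Put $V_k=\int_k^{k+1}|R'|$ and $M_k=\max_{[k,k+1]}|R|$. Then, with an absolute constant $C_1\geq1$,
$$\|V\|_2^2+\|M\|_2^2\leq C_1\|R\|_2^2\qquad\text{and}\qquad\|v^N\hat c\|_{L^2[0,1]}\leq2\|R\|_2.$$
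\end{lemma}

\begin{proof}
We have $\hat R=\hat c\,H$, where
$$H=\sum_{j=1}^N\binom Nj(uJ)^{N-j}\Big(\frac{vK}\omega\Big)^j=H_1+H_2$$
and $H_1$ is the term $j=1$. Fix $0<\xi<1$. On $\xi+\Z$ the functions $u$ and $v$ are constant, and $\bar uv$ is real. Choose $\omega_1\in\{\xi,\xi-1\}$ with $\bar uv/\omega_1\geq0$, and put
$$m=\big(|u|+|v/\omega_1|\big)^N-|u|^N\geq\sum_{j=1}^N\binom Nj|u|^{N-j}|v|^j.$$
Since $J(\omega_1)\geq K(\omega_1)\geq\cos\pi\theta>0$, all the nonzero terms of $H(\omega_1)$ have the same argument. Hence
\begin{equation}\label{eq:m}
|H(\omega_1)|\geq m\cos^N\pi\theta\geq m\,(1-N\pi^2\theta^2/2)\geq m/2.
\end{equation}
Now $\|R\|_2^2=\int_0^1|\hat c(\xi)|^2\sum_{\omega\in\xi+\Z}|H(\omega)|^2\,d\xi$ and $|v|^N\leq m$. This proves the second inequality.

Write $R'=R_1+R_2$ with $\hat R_j=2\pi i\omega\hat cH_j$. For $\omega\in\xi+\Z$ we have
$$|\omega H_1(\omega)|\leq N|u|^{N-1}|v|\leq m.$$
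Consequently $|\omega H_2(\omega)|\leq|H(\omega)|+m$ at the two points with $|\omega|<1$. At the other points $|\omega H_2(\omega)|\leq m/|\omega|$. Together with \eqref{eq:m}, this gives $\|R_2\|_2\leq C\|R\|_2$ with an absolute constant $C$.

If $\theta=0$, then $R_1=0$. Otherwise $J^{N-1}K$ is the Fourier transform of a probability density $\psi_1$, and $R_1=\sum_kd'_k\psi_1(\cdot-k)$ with $\widehat{d'}=2\pi iNu^{N-1}v\hat c$. By \eqref{eq:m}, $\|d'\|_2\leq4\pi\|R\|_2$. Young's inequality now gives
$$\|V\|_2\leq\|d'\|_2+\|R_2\|_2\leq(4\pi+C)\|R\|_2.$$
Finally, $M_k\leq\|R\|_{L^2[k,k+1]}+V_k$.
\end{proof}

We now recover $R$ from the samples far from the integers, and then $P$ from the samples close to them.

\begin{prop}\label{prop:uniform}
There is an absolute constant $\delta_0>0$ such that the following holds. If $(a,b)\in E_N$, $\delta<\delta_0$, and there is a kernel sequence, then $(a,b)\in S_N$.
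\end{prop}

\begin{proof}
Put
$$\tau=\frac1{10C_1},\quad C_2=2+2\sqrt{C_1},\quad\varepsilon=\frac{\tau^3}{8C_2},\quad\delta_0=\min\Big\{\tau,\frac1{4K_\varepsilon}\Big\}.$$

\emph{Case 1: $N\theta^2\geq\varepsilon$.} Let $c$ be finitely supported. Comparing $\int|f_c|^2$ with its Riemann sum gives
$$\|f_c\|_2^2\leq\delta\|f_c\|_X^2+2\delta\|f_c\|_2\|f_c'\|_2.$$
By Lemma~\ref{lem:bernstein}, $\|f_c\|_2^2\leq2\delta\|f_c\|_X^2$. Applied to the truncations of a kernel sequence $c$, this yields $f_c\equiv0$, contrary to Proposition~\ref{prop:crit}(c). So this case does not occur.

\emph{Case 2: $N\theta^2<\varepsilon$.} Let $\beta=\psi(\delta/2)$, with $\beta=0$ if $\theta=0$. We claim that for finitely supported $c$,
\begin{equation}\label{eq:claim}
\|R\|_2\leq3\|f_c\|_X,\qquad\beta\|d\|_2\leq2C_2\|f_c\|_X.
\end{equation}

We first estimate the tails of $P$ when $\theta\neq0$. Let $\kappa=N\theta^2/\tau^3<1/(8C_2)$. Since $\psi$ is even and nonincreasing on $[0,\infty)$, its variance $N\theta^2/12$ is at least $\psi(\tau/2)\tau^3/12$. So $\psi(\tau/2)\leq\kappa$. Also $\psi(0)\geq1$, because a density bounded by $1$ has variance at least $\frac1{12}$. By log-concavity,
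$$\psi(y+\tau/2)\leq\kappa\,\psi(y),\qquad y\geq0.$$
For integers $l\geq0$ we have $\max\{\tau,l\}\geq\frac\delta2+(l+1)\frac\tau2$, and therefore $\psi(\max\{\tau,l\})\leq\kappa^{l+1}\beta$. It follows that for $t\in[n,n+1)$,
\begin{equation}\label{eq:tail}
\sum_{k:\,|t-k|\geq\tau}|d_k|\psi(t-k)\leq W_n:=\beta\sum_{l\geq0}\kappa^{l+1}\big(|d_{n-l}|+|d_{n+1+l}|\big).
\end{equation}
Note that $\|W\|_2\leq4\kappa\beta\|d\|_2$. If $\theta=0$, we take $W=0$.

Let $X'=X-Nr/2$, and let $X''$ consist of the $t\in X'$ with $\dist(t,\Z)\geq\tau$. The intervals $[t,t+\delta]$ with $t\in X''\cap[k,k+1]$ lie in $[k,k+1]$, and cover it up to a set of measure at most $3\tau$. Hence
$$\int_k^{k+1}|R|^2\leq\delta\sum_{t\in X''\cap[k,k+1]}|R(t)|^2+2\delta M_kV_k+3\tau M_k^2.$$
By Lemma~\ref{lem:variation}, the last two terms add up over $k$ to at most $4\tau C_1\|R\|_2^2\leq\frac12\|R\|_2^2$. So $\|R\|_2^2\leq2\delta\sum_{t\in X''}|R(t)|^2$. Each $[n,n+1)$ contains at most $1/\delta$ points of $X''$, and $|P|\leq W_n$ at these points. By \eqref{eq:split},
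\begin{equation}\label{eq:far}
\|R\|_2\leq\sqrt2\,\big(\|f_c\|_X+\|W\|_2\big).
\end{equation}

Next choose $t_k\in X'$ with $|t_k-k|\leq\delta/2$. Then $\psi(t_k-k)\geq\beta$, and the other terms of $P(t_k)$ are covered by \eqref{eq:tail}. Each $[n,n+1)$ contains at most two of the $t_k$. Using \eqref{eq:split}, Lemma~\ref{lem:variation} and \eqref{eq:far}, we get
\begin{equation}\label{eq:near}
\beta\|d\|_2\leq\|f_c\|_X+\sqrt2\|M\|_2+\sqrt2\|W\|_2\leq C_2\big(\|f_c\|_X+\|W\|_2\big).
\end{equation}
Since $4\kappa C_2\leq\frac12$, this implies $\|W\|_2\leq\|f_c\|_X$. Now \eqref{eq:claim} follows from \eqref{eq:far} and \eqref{eq:near}.

Let $c$ be a kernel sequence. We apply \eqref{eq:claim} and the second inequality of Lemma~\ref{lem:variation} to its truncations, noting that $2\pi iv(\omega)=\e^{2\pi ir\omega}-1$. In the limit we obtain
$$R\equiv0,\qquad\beta d=0,\qquad\sum_{i=0}^N(-1)^i\binom Nic_{k+ir}=0\quad(k\in\Z).$$
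As $f_c\not\equiv0$, we have $P\not\equiv0$. So $\theta\neq0$ and $\beta=0$, which means that $0<N|\theta|\leq\delta$. As before, $a<N$ gives $r\geq1$. On each class modulo $r$ the sequence $c$ is a bounded polynomial, hence a constant. Lemma~\ref{lem:periodic}(b) completes the proof.
\end{proof}

\section{The frame set of $g_2$ for $b\leq2$ and for $ab\leq1/2$}\label{sec4}

In the rest of the paper $N=2$, so that $\varphi(t)=(b-|t|)_+$. Both results of this section come from maximum principles. The first one uses a single sample near each integer, as is done for totally positive windows in \cite{dDP}.

\begin{prop}\label{prop:strip}
Let $(a,b)\in E_2$ and $b<2$. If there is a kernel sequence, then $(a,b)\in S_2$.
\end{prop}

\begin{proof}
Let $c$ be a kernel sequence for $X$. For every $k\in\Z$ there is a point $k\pm y\in X$ with $0\leq y\leq\delta/2$. If $b\leq\frac32$, only $c_{k-1},c_k,c_{k+1}$ contribute to $f_c(k\pm y)$, and
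$$\varphi(y)-\varphi(1-y)-\varphi(1+y)=\min\{b-y,\ 1-2y,\ 2-b-y\}.$$
This is at least $\min\{b-\frac\delta2,\frac{1-\delta}2\}>0$. Choosing $k$ with $|c_k|$ close to $\|c\|_\infty$ gives $f_c(k\pm y)\neq0$, a contradiction.

So $b=2-\varepsilon$ with $0<\varepsilon<\frac12$. Let $e_k=(-1)^kc_k$ and $(Te)_k=e_{k+1}$. For $|y|\leq\frac12$ we have $(-1)^kf_c(k+y)=(\Phi_y(T)e)_k$, where $\Phi_{-y}(z)=\Phi_y(1/z)$ and, for $y\geq0$,
$$\Phi_y(z)=-(1-\varepsilon-y)z^{-1}+(2-\varepsilon-y)-(1-\varepsilon+y)z+(y-\varepsilon)_+z^2.$$
Put $\beta=\frac12-\varepsilon$ and $Q(z)=1-\beta(z+z^{-1})$. On the unit circle $1/Q(z)=\gamma\sum_l\rho^{|l|}z^l$, where $\gamma>0$, $0<\rho<1$ and $\beta(\rho+\rho^{-1})=1$. Write $\Phi_y/Q=\sum_ls_l(y)z^l$. We claim that
\begin{equation}\label{eq:signs}
s_l(y)<0\qquad\text{for } l\neq0 \text{ and } |y|<\tfrac12.
\end{equation}
Since $\Phi_y$ is affine in $y$ on $[0,\varepsilon]$ and on $[\varepsilon,\frac12]$, it suffices to examine three values of $y$.
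\begin{itemize}
\item $\Phi_0=\frac{1-\varepsilon}\beta Q-\big(\frac{1-\varepsilon}\beta-2+\varepsilon\big)$, and the constant in parentheses is positive. So $s_l(0)<0$ for $l\neq0$.
\item $\Phi_\varepsilon(z)=(1-z)(1-2\beta/z)$. For $l\geq1$ we have $s_l(\varepsilon)=\gamma\rho^l\Phi_\varepsilon(1/\rho)$ and $s_{-l}(\varepsilon)=\gamma\rho^l\Phi_\varepsilon(\rho)$. Both are negative, because $2\beta\rho<1<2\beta/\rho$.
\item $\Phi_{1/2}=(1-z)Q$. So $s_l(\frac12)\leq0$ for $l\neq0$.
\end{itemize}
This proves \eqref{eq:signs}. In addition $\Phi_y(1)=(\varepsilon-|y|)_+$, so that $\sum_ls_l(y)\geq0$.

The sequence $w=Q(T)e$ is bounded and nonzero. We replace $(c,X)$ by a limit of its integer translates, and change the sign of $c$ if necessary, so that $w_0=\|w\|_\infty>0$. Take $y\in X$ with $|y|<\frac12$. Then
$$0=\sum_ls_l(y)w_l=w_0\sum_ls_l(y)+\sum_{l\neq0}|s_l(y)|\,(w_0-w_l).$$
All terms on the right are nonnegative, so $w$ is constant. Hence $e$ is a nonzero constant, and $\Phi_y(1)=0$ whenever $k+y\in X$ and $|y|\leq\frac12$. This says that $\dist(X,\Z)\geq\varepsilon$. Both classes modulo $2$ are free, and Lemma~\ref{lem:free} applies.
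\end{proof}

The second argument exchanges the roles of $b$ and $\delta$, which allows us to treat the positive and negative parts of a kernel sequence separately.

\begin{prop}\label{prop:half}
Let $(a,b)\in E_2$, $b>2$ and $\delta\leq\frac12$. If there is a kernel sequence, then $(a,b)\in S_2$.
\end{prop}

\begin{proof}
For a bounded sequence $c$ put $\nu_c(t)=\sum_kc_k(\delta-|t-k|)_+$. The functions $(b-|t|)_+$ and $(\delta-|t|)_+$ are the second differences of $|t|/2$ with steps $b$ and $\delta$. Hence
\begin{equation}\label{eq:swap}
f_c(t+\delta)-2f_c(t)+f_c(t-\delta)=\nu_c(t+b)-2\nu_c(t)+\nu_c(t-b).
\end{equation}

Let $c$ be a kernel sequence for $X$. It takes both signs, since $\varphi\geq0$ and every translate of $\varphi$ is positive somewhere on $X$. As $\delta\leq\frac12$, at most one term of $\nu_c(t)$ is nonzero, so $\nu_{|c|}=|\nu_c|$. The right side of \eqref{eq:swap} vanishes on $X$, and by the triangle inequality it becomes nonnegative there when $c$ is replaced by $|c|$. Thus the restriction of $f_{|c|}$ to $X$ is a bounded convex sequence, and so it is constant. Put $\mu=(|c|+c)/2$, and write $\{b,-b\}=\{s+\vartheta,-s-\vartheta\}$ with $\vartheta=|\theta|\in(0,\frac12]$ and $s=\pm r$. By \eqref{eq:swap},
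\begin{equation}\label{eq:mu}
2\nu_\mu(t)=\nu_\mu(t+s+\vartheta)+\nu_\mu(t-s-\vartheta),\qquad t\in X.
\end{equation}

Let $A=\{k:c_k>0\}$. Given $l\in A$, take $t\in X$ with $t-l-s\in(\vartheta-\delta,\vartheta]$. The last term of \eqref{eq:mu} is positive, so $|k-t|<\delta$ for some $k\in A$. Then
$$k-l-s\in(\vartheta-2\delta,\vartheta+\delta)\subset(-1,1),$$
which gives $l+s\in A$. By symmetry $l-s\in A$. So $A$ is a union of classes modulo $r$, and $\emptyset\neq A\neq\Z$. Choose $k_0\in A$ with $k_0-1\notin A$. We show that its class is free.

Let $k_i=k_0+is$ and $m_i=c_{k_i}>0$. Take $t_i\in X\cap(k_i-\vartheta-\delta,k_i-\vartheta]$. Then $\nu_\mu(t_i+s+\vartheta)>0$, so $\nu_\mu(t_i)>0$. Since $k_i-1<t_i<k_i$ and $k_i-1\notin A$, this forces
$$\alpha_i:=t_i+\delta-k_i\in(0,\delta-\vartheta].$$
At $t=t_i$, equation \eqref{eq:mu} now reads
$$2\alpha_im_i=(\alpha_i+\vartheta)m_{i+1}+(\alpha_i-\vartheta)_+m_{i-1}.$$
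Equivalently,
\begin{align*}
m_{i+1}&=\frac{2\alpha_i}{\alpha_i+\vartheta}\,m_i<m_i&&\text{if }\alpha_i<\vartheta,\\
m_{i+1}-m_i&=\frac{\alpha_i-\vartheta}{\alpha_i+\vartheta}\,(m_i-m_{i-1})&&\text{if }\alpha_i\geq\vartheta.
\end{align*}

Suppose that $\alpha_i<\vartheta$ for some $i$. We have $\alpha_i\equiv\alpha_0-is$ modulo $\delta$, and every point is recurrent under a rotation. So there is a $\vartheta'<\vartheta$ such that $\alpha_i\leq\vartheta'$ for infinitely many negative $i$. The two formulas then show that $(m_i)$ is nonincreasing on $\Z$, and that $m_{i+1}/m_i\leq2\vartheta'/(\vartheta'+\vartheta)<1$ at each of these indices. Hence $m_i\to\infty$ as $i\to-\infty$, which contradicts the boundedness of $c$.

Therefore the two neighbors of $k_i$ in $X$ satisfy $t_i\leq k_i-\vartheta$ and $t_i+\delta\geq k_i+\vartheta$ for all $i$. So the class of $k_0$ is free. The same argument for $-c$ gives a second free class, and Lemma~\ref{lem:free} applies.
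\end{proof}

We can now prove the main result.

\begin{proof}[Proof of Theorem~\ref{th:main1}]
Proposition~\ref{known}(1) and Lemma~\ref{lem:periodic}(a) give $\cF(g_N)\subset E_N\setminus S_N$. Conversely, let $(a,b)\in E_N\setminus S_N$. There is no kernel sequence: this follows from Propositions~\ref{prop:zeros} and~\ref{prop:uniform} in case (a), and from Propositions~\ref{prop:strip} and~\ref{prop:half} in cases (b) and (c). By Proposition~\ref{prop:crit}, $\cG(g_N,a,b)$ is a frame.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main1}]
For $b<2$ only the slits with $r=2$ occur, and $\min\{\gcd(p,2),1\}=1$. This gives the first assertion. If $a\geq\frac12$ and $ab<1$, then $b<2$. If moreover $ab=p/q$, then $b\leq2p/q\leq2-2/q$, so $(a,b)\notin S_2$.
\end{proof}

\section{Obstructions near the critical hyperbola}\label{sec5}

Fix $0<\theta_1<\theta_2<\frac18$. Let $b=2+\theta$ with $\theta\in[\theta_1,\theta_2]$, and put
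$$q=2n+1,\qquad\delta=1-\frac1q,\qquad\sigma_j=\frac jq,\qquad L=\lfloor q/8\rfloor.$$
We take $q$ so large that $\sigma_L>\theta_2$ and $n>L+2$. We first use symmetry to reduce the overdetermined system $f_c|_{\delta\Z}=0$ to a square one. Parity was used in a related way in \cite{LyN} for odd windows.

\begin{lemma}\label{lem:reduction}
Suppose that real numbers $D_{-1},D_0,\dots,D_n$ satisfy $D_{-1}=D_0=1$ and, for $1\leq j\leq n$,
\begin{equation}\label{eq:rec}
(\theta+\sigma_j)D_{j-2}-D_{j-1}+(1+\theta-\sigma_j)D_j=(\theta-\sigma_j)_+\sum_{k=0}^{j+1}D_k,
\end{equation}
where the right side is zero for $j\geq L$. If $D_{n-1}+D_n=0$, then $\delta\Z$ has a kernel sequence.
\end{lemma}

\begin{proof}
Define $c_{-1},\dots,c_{n+1}$ by $c_0=0$ and $c_k+c_{k+1}=(-1)^{k+1}D_k$. Then $c_{-1}=-c_1\neq0$ and $c_{n+1}=c_{n-1}$. So $c$ extends to a $4n$-periodic sequence that is odd about $0$ and even about $n$. The function $f_c$ has the same symmetries, and both reflections preserve $\delta\Z$ because $2n=q\delta$. It therefore suffices to check that $f_c$ vanishes at the points $j\delta=j-\sigma_j$, $1\leq j\leq n$. There we have
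\begin{align*}
f_c(j-\sigma_j)={}&(\theta+\sigma_j)(c_{j-2}+c_{j-1})+(c_{j-1}+c_j)\\
&+(1+\theta-\sigma_j)(c_j+c_{j+1})+(\theta-\sigma_j)_+c_{j+2}.
\end{align*}
Since $c_{j+2}=(-1)^j\sum_{k=0}^{j+1}D_k$ for $j<L$, this vanishes by \eqref{eq:rec}.
\end{proof}

\begin{lemma}\label{lem:solution}
The system \eqref{eq:rec} with $D_{-1}=D_0=1$ has a solution that depends continuously on $\theta\in[\theta_1,\theta_2]$ and satisfies $D_L>0$.
\end{lemma}

\begin{proof}
Put $G_j=D_j-\frac12D_{j-1}$, so that $G_0=\frac12$. Then \eqref{eq:rec} becomes
\begin{align*}
(1+\theta-\sigma_j)G_j={}&\frac{1-\theta+\sigma_j}2\,G_{j-1}+\frac{1-5\theta-3\sigma_j}4\,D_{j-2}\\
&+(\theta-\sigma_j)_+\sum_{k=0}^{j+1}D_k.
\end{align*}
For $j\leq L$ all the coefficients are nonnegative, because $\theta,\sigma_j\leq\frac18$. Also $D_k=2^{-k}+\sum_{i=1}^k2^{i-k}G_i$ for $k\geq0$. So the first $L$ equations take the form $G=\mathcal MG+h$ for $G=(G_1,\dots,G_L)$, where the matrix $\mathcal M$ and the vector $h$ are nonnegative and continuous in $\theta$.

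Consider the test sequence $D^*_{-1}=1$, $D^*_k=2^k$ for $k\geq0$. For $j\leq L$ the left side of \eqref{eq:rec} exceeds the right side by at least
$$2^j\big(\tfrac12+\theta-\sigma_j-4(\theta-\sigma_j)_+\big)>0.$$
Hence the corresponding positive vector $G^*$ satisfies $\mathcal MG^*<G^*$ in every coordinate, and the spectral radius of $\mathcal M$ is less than $1$. It follows that $G=(I-\mathcal M)^{-1}h$ is nonnegative and continuous in $\theta$. In particular $D_L>0$. The remaining equations determine $D_{L+1},\dots,D_n$ recursively.
\end{proof}

For this solution, let $Z_q(\theta)$ be the number of sign changes, with zeros omitted, in
\begin{equation}\label{eq:list}
D_L,\ D_{L+1},\ \dots,\ D_{n-1},\ D_{n-1}+D_n.
\end{equation}

\begin{lemma}\label{lem:count}
As $q\to\infty$, the quotient $Z_q(\theta)/q$ converges to a strictly increasing function of $\theta$.
\end{lemma}

\begin{proof}
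Put $y_j=D_L^{-1}D_j\prod_{i=L+1}^j(1+\theta-\sigma_i)$. Then $y_L=1$, and for $j\geq L+2$,
$$y_j=y_{j-1}-\gamma_jy_{j-2},\qquad\gamma_j=(\theta+\sigma_j)(1+\theta-\sigma_{j-1})>0.$$
So $y_{L+1},\dots,y_{n-1}$ are the leading principal minors of the symmetric tridiagonal matrix with diagonal $(y_{L+1},1,\dots,1)$ and off-diagonal entries $\sqrt{\gamma_j}$. By Sturm's theorem, the number of negative eigenvalues of this matrix is $Z_q(\theta)+O(1)$.

We count these eigenvalues as in \cite{KMS}. Fix $m$. By a perturbation of rank at most $2m$, we replace the first diagonal entry by $1$ and cut the matrix into $m$ blocks of nearly equal size. Each block is within $O(1/m)$ in norm of a tridiagonal Toeplitz matrix with diagonal $1$ and off-diagonal $\sqrt\gamma$, where $\gamma$ is one of the $\gamma_j$ in that block. If the block has size $l$, the eigenvalues of this Toeplitz matrix are $1+2\sqrt\gamma\cos\frac{\pi k}{l+1}$, $1\leq k\leq l$. Letting $q\to\infty$ and then $m\to\infty$, we obtain
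$$\lim_{q\to\infty}\frac{Z_q(\theta)}q=\frac1\pi\int_{1/8}^{1/2}\arccos\min\Big\{1,\frac1{2\sqrt{(\theta+\sigma)(1+\theta-\sigma)}}\Big\}\,d\sigma.$$
The integrand is nondecreasing in $\theta$, and it is strictly increasing on $[\theta_1,\theta_2]$ when $\sigma$ is close to $\frac12$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main2}]
Let $\theta_i=b_i-2$. By Lemma~\ref{lem:count}, $Z_q(\theta_1)<Z_q(\theta_2)$ for all large odd $q$.

Suppose that $D_{n-1}+D_n\neq0$ for all $\theta\in[\theta_1,\theta_2]$. Then the first and last entries of \eqref{eq:list} never vanish. No two consecutive terms among $D_L,\dots,D_n$ vanish, since \eqref{eq:rec} would then give $D_L=0$. So by \eqref{eq:rec}, an interior entry of \eqref{eq:list} can vanish only when its two neighbors have strictly opposite signs. By continuity, $Z_q$ is locally constant on $[\theta_1,\theta_2]$, which is a contradiction.

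Hence $D_{n-1}+D_n=0$ for some $\theta\in[\theta_1,\theta_2]$. By Lemma~\ref{lem:reduction} and Proposition~\ref{prop:crit}, the corresponding point $(\delta/b,b)$ is not in $\cF(g_2)$. It lies in $E_2\setminus S_2$ as soon as $\theta_1>\frac1{2q}$. Since the interval $[b_1,b_2]$ was arbitrary, the last assertion follows.
\end{proof}

We close with an explicit obstruction produced by the same symmetry.

\begin{rem}
Let $ab=\frac45$ and $\frac{12}5\leq b\leq\frac{13}5$, and let $c$ be odd about $0$ and even about $2$. Then $f_c$ vanishes on $\frac45\Z$ as soon as
$$f_c(\tfrac45)=(b-\tfrac35)c_1+(b-\tfrac65)c_2\quad\text{and}\quad f_c(\tfrac85)=(2b-2)c_1+(b-\tfrac25)c_2$$
both vanish. The determinant of this system is $-(b^2-\frac{17}5b+\frac{54}{25})$. Therefore $\cG(g_2,a,b)$ is not a frame for
$$b=\frac{17+\sqrt{73}}{10},\qquad a=\frac4{5b}.$$
\end{rem}

\end{document}
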